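\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\MM}{\mathrm{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LS}{\mathcal{E}}
\newcommand{\cv}{c_{\mathrm{vol}}}
\newcommand{\cm}{c_{\mathrm{MT}}}
\newcommand{\ca}{c_{\mathrm{alg}}}

\begin{document}
\title{Menger-Type Curvatures of Arbitrary Measures:\\
Gaussian Separation and Least Squares Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
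Lerman and Whitehouse bounded the $d$-dimensional least squares error of a
$d$-regular measure in a ball by an integral of a discrete curvature. We
remove both regularity assumptions. With their algebraic curvature, the
inequality and its multiscale version hold for every measure on a Hilbert
space whose lower $(d-1)$-dimensional density vanishes, with constants
depending only on $d$. For a completely arbitrary measure we show that
their Menger-type, volume and algebraic curvatures are all comparable to a
density-weighted Jones-type flatness, up to the integral of a power of the
lower $d$-dimensional density. This extends a planar theorem of Azzam and
Tolsa to all dimensions and removes its growth condition. Examples show
that neither the remaining hypothesis nor the density term can be dropped.
The main tool is an almost monotonicity formula for a Gaussian energy of
simplices.
\end{abstract}

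\noindent AMS Subject Classification (2020): 28A75, 49Q15, 60D05\\[1ex]
\noindent Keywords: least squares $d$-planes, Menger-type curvature,
Jones-type flatness, non-doubling measure, monotonicity formula,
rectifiability.

\section{Introduction}
We compare errors of least squares approximation by $d$-planes with
integrals of discrete curvatures, for measures that satisfy no upper or
lower regularity condition.

Two earlier results motivate this work. Lerman and
Whitehouse~\cite{LW1,LW2} obtained such a comparison in all dimensions, but
only for $d$-regular measures, which are the setting of uniform
rectifiability~\cite{DS}. Azzam and Tolsa~\cite{AT} needed only upper
regularity, but their comparison concerns $d=1$ in the plane.

\subsection*{Basic Setting}
Let $H$ be a real separable Hilbert space, let $1\le d<\dim(H)$ be an
integer, and let $\mu$ be any Borel measure on $H$ that is finite on
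bounded sets. For the closed ball $B(x,t)$ put
$$\Theta(x,t)=\frac{\mu(B(x,t))}{t^d},\qquad
\beta^2(x,t)=\frac1{t^{d+2}}\inf_{d\text{-planes }L}
\int_{B(x,t)}\dist^2(y,L)\di\mu(y).$$
We write $\Theta_*(x)$ and $\Theta^*(x)$ for the lower and upper limits of
$\Theta(x,t)$ as $t\to0$, and $\overline\Theta(x)=\sup_{t>0}\Theta(x,t)$.
The measure is \emph{$d$-regular} with constant $C_\mu$ if
$C_\mu^{-1}\le\Theta(x,t)\le C_\mu$ for $x\in\supp(\mu)$ and
$0<t\le\diam(\supp(\mu))$. The number $\beta_2^2$ of~\cite{LW2} equals
$\beta^2/(4\Theta)$.

\subsection*{Simplices and their Curvatures}
For $X=(x_0,\ldots,x_n)\in H^{n+1}$, let $\MM_n(X)$ be $n!$ times the
$n$-volume of the simplex $X$, and let $\min(X)$ and $\diam(X)$ be its
shortest and longest edge lengths. We use three curvatures of
$X\in H^{d+2}$ from~\cite{LW2}:
$$\cv^2(X)=\frac{\MM_{d+1}^2(X)}{\diam(X)^{(d+1)(d+2)}},\qquad
\ca^2(X)=\frac{\MM_{d+1}^2(X)}{\prod_{i<j}\|x_i-x_j\|^2},$$
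$$\cm^2(X)=\frac1{(d+2)\diam(X)^{d(d+1)}}\sum_{i=0}^{d+1}
\frac{\MM_{d+1}^2(X)}{\prod_{j\ne i}\|x_j-x_i\|^2}.$$
They are zero if two vertices coincide. The $i$-th summand in the last
formula is the squared \emph{polar sine} at $x_i$. We have
$\cv\le\cm\le\ca$, and for $d=1$ the classical Menger curvature is $2\ca$.
For $B=B(x,t)$ and $\lambda\ge0$, set
$$U_\lambda(B)=\{X\in B^{d+2}:\min(X)\ge\lambda t\},\qquad
W_\lambda=\{X\in H^{d+2}:\min(X)\ge\lambda\diam(X)\}.$$
For each curvature $c$, we write $c^2(\mu)=\int c^2\di\mu^{d+2}$ and
$c^2(\mu,\lambda)=\int_{W_\lambda}c^2\di\mu^{d+2}$.

\subsection*{Least Squares Errors via Curvatures}
The main theorem of~\cite{LW2} states that if $\mu$ is $d$-regular,
$x\in\supp(\mu)$ and $t\le\diam(\supp(\mu))$, then
\begin{equation}\label{eq:LW}
\beta_2^2(x,t)\,\mu(B(x,t))\le C\int_{U_\lambda(B(x,t))}\cm^2\di\mu^{d+2},
\end{equation}
where $C$ and $\lambda>0$ depend on $d$ and $C_\mu$. Our first result asks
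only that the measure be thinner than a $(d-1)$-dimensional one at
\emph{some} scale around each point.

\begin{theorem}\label{thm:single}
There exist positive constants $\epsilon_1$, $\gamma$ and $C_1$, depending
only on $d$, with the following property. Let $B=B(x,t)$ and
$0\le\lambda\le1$. Suppose that for $\mu$-a.e.\ $y\in B$ there is
$s=s(y)\in(0,1]$ with $s\ge\lambda$ and
\begin{equation}\label{eq:thin}
\mu(B\cap B(y,st))\le\epsilon_1\,s^{d-1}\mu(B).
\end{equation}
Then
$$\beta^2(x,t)\,\Theta^d(x,t)\,\mu(B)\le
C_1\int_{U_{\gamma\lambda}(B)}\ca^2(X)\di\mu^{d+2}(X).$$
\end{theorem}

In the situation of equation~\eqref{eq:LW} the hypothesis holds with
$s=\lambda=\epsilon_1/C_\mu^2$, and
$\ca\le(2/\gamma\lambda)^{d(d+1)/2}\cm$ on $U_{\gamma\lambda}(B)$. Thus
Theorem~\ref{thm:single} contains equation~\eqref{eq:LW}. At the other
extreme, the hypothesis holds with $\lambda=0$ in every ball as soon as
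\begin{equation}\label{eq:zero}
\liminf_{t\to0}\ t^{1-d}\mu(B(y,t))=0\quad\text{for $\mu$-a.e.\ }y.
\end{equation}
This qualitative condition is satisfied whenever $\Theta_*<\infty$ a.e. For
$d=1$ it says that $\mu$ has no atoms.

\subsection*{Multiscale Flatness via Curvatures}
The quantities $c^2(\mu)$ are homogeneous of degree $d+2$ in $\mu$. The
Jones-type flatness and the density integral with the same homogeneity are
$$J(\mu)=\int\!\!\int_0^\infty\beta^2(x,t)\,\Theta^d(x,t)\frac{\di t}{t}
\di\mu(x),\qquad D(\mu)=\int\Theta_*^{d+1}\di\mu.$$

\begin{theorem}\label{thm:free}
There exists $C_2=C_2(d)$ such that $J(\mu)\le C_2\,\ca^2(\mu)$ for every
$\mu$ satisfying equation~\eqref{eq:zero}.
\end{theorem}

If we allow the term $D(\mu)$, then no hypothesis is needed. Moreover, the
smallest of the curvatures suffices, taken over well-scaled simplices only.

\begin{theorem}\label{thm:lower}
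There exist $\lambda_0=\lambda_0(d)>0$ and $C_3=C_3(d)$ such that, for
every $\mu$,
$$J(\mu)+\int\overline\Theta^{\,d+1}\di\mu\le
C_3\big(\cv^2(\mu,\lambda_0)+D(\mu)\big).$$
\end{theorem}

The opposite inequality holds for the largest curvature and all simplices.

\begin{theorem}\label{thm:upper}
There exists $C_4=C_4(d)$ such that
$\ca^2(\mu)\le C_4\big(J(\mu)+D(\mu)\big)$ for every $\mu$.
\end{theorem}

Consequently, for every measure, and with constants depending only on $d$,
\begin{equation}\label{eq:all}
J(\mu)+D(\mu)\approx\cv^2(\mu,\lambda_0)+D(\mu)\approx
\cm^2(\mu)+D(\mu)\approx\ca^2(\mu)+D(\mu).
\end{equation}
Local versions follow by restricting $\mu$. It is natural to ask whether
simply $J(\mu)\approx\cm^2(\mu)$. By equation~\eqref{eq:all} this holds
when $\Theta_*=0$ a.e. It fails in general, and
condition~\eqref{eq:zero} cannot be relaxed to bounded density.

\begin{proposition}\label{prop:sharp}
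Each of the following ratios is unbounded over compactly supported
measures that satisfy the indicated bound for all $y$ and $t$:
\begin{enumerate}
\item[(a)] $J(\mu)/\ca^2(\mu)$, with $\mu(B(y,t))\le t^{d-1}$;
\item[(b)] $J(\mu)/\cm^2(\mu)$, with $\mu(B(y,t))\le t^d$, provided that
$d\ge2$;
\item[(c)] $\cm^2(\mu)/J(\mu)$, with $\mu(B(y,t))\le t^d$.
\end{enumerate}
\end{proposition}

The example for (b) also shows that $\cm$ cannot replace $\ca$ in
Theorem~\ref{thm:single} when $d\ge2$. For $d=1$ these two curvatures are
comparable.

\subsection*{Earlier Work and Related Methodology}
The closest result is that of Azzam and Tolsa~\cite[Theorem~1.4]{AT}: if
$d=1$, $H=\RR^2$, and $\mu$ is compactly supported with
$\mu(B(x,t))\le t$, then $\ca^2(\mu)+\mu(H)\approx J(\mu)+\mu(H)$. Since
$D(\mu)\le\mu(H)$ whenever $\Theta\le1$, equation~\eqref{eq:all} gives this
for all $d$ and $H$.

For $d\ge2$ and irregular measures, the bounds of flatness by curvature
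known to us need a quantitative non-degeneracy condition. Lerman and
Whitehouse~\cite{LW3} assume $d$-separation. Meurer~\cite{Me}, extending
L\'eger~\cite{Le}, assumes upper regularity and counts only those balls
whose density exceeds a fixed threshold. The pointwise estimate of
Goering~\cite{Go} depends on upper and lower density bounds. In the other
direction, Kolasi\'nski~\cite{Ko} bounded $\cv^2(\mu)$ by $J(\mu)$ for all
Radon measures on $\RR^n$. His estimate does not cover the more singular
curvatures $\cm$ and $\ca$. The bound on $\overline\Theta$ in
Theorem~\ref{thm:lower} is a curvature counterpart of the mass bounds of
Edelen, Naber and Valtorta~\cite{ENV}.

The difficulty is that curvature misses the least squares error of a ball
whose mass lies near a $(d-1)$-plane. Azzam and Tolsa call such balls
unbalanced, and they exploit the increase of density inside them through a
corona decomposition. We use the same principle in infinitesimal form: a
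Gaussian energy increases toward small scales, up to a curvature error, and
its increase pays for the unbalanced balls.

Several ingredients are classical. Gaussian moments of measures go back to
Preiss~\cite{Pr}, and for measures on a $d$-plane our formula is the
monotonicity of an $L^p$ norm under the heat flow. We use the
Hubbard--Stratonovich representation of a Gaussian weight, Gaussian
integration by parts as in Stein's method, and volume
sampling~\cite{DRVW,LW3}. The comparison of best planes across scales
follows the approach of Jones~\cite{Jo}; see also~\cite{LW1}.

\subsection*{Organization of the Paper}
Section~\ref{sec:notation} fixes notation and proves elementary
inequalities. Section~\ref{sec:gauss} develops the Gaussian substitute for
$d$-separation. Theorems~\ref{thm:single} and~\ref{thm:free} are proved in
Section~\ref{sec:single}, Theorem~\ref{thm:lower} in
Section~\ref{sec:lower}, and Theorem~\ref{thm:upper} in
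Section~\ref{sec:upper}. Section~\ref{sec:cons} proves
Proposition~\ref{prop:sharp} and answers questions from~\cite{LW2}
and~\cite{Go}. Section~\ref{sec:open} lists open problems.

\section{Basic Notation and Elementary Inequalities}\label{sec:notation}
\subsection{Notational Conventions}
We put $N=d+2$. Unless we say otherwise, the constants $C$, $c$ and those
implicit in $\lesssim$ and $\approx$ depend only on $d$. The letter $P$
denotes an orthogonal projection of rank $d$, and $P^\perp$ the
complementary projection. The affine span of $X$ is $L[X]$, and $X(i)$ is
$X$ with $x_i$ removed, so that
$\MM_n(X)=\dist(x_i,L[X(i)])\,\MM_{n-1}(X(i))$. We set
$$\CC_\lambda(t)=t^{-(d+1)(d+2)}\int_{\{\lambda t\le\min(X),\
\diam(X)\le t\}}\MM_{d+1}^2\di\mu^{d+2},\qquad\CC(t)=\CC_0(t).$$
We write $\CC(t;\mu)$, and so on, when the measure varies.

Both sides of Theorems~\ref{thm:lower} and~\ref{thm:upper} are monotone in
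$\mu$, and the left sides for $\mu|_{B(0,n)}$ increase to those for $\mu$.
It therefore suffices to prove these two theorems for finite measures.

\subsection{Elementary Properties of Contents}
\begin{lemma}\label{lem:content}
Let $X\in H^{d+2}$, and let $v_1,\ldots,v_{d+1}$ be the edge vectors of a
spanning tree on its vertices. Then $\MM_{d+1}(X)\le\prod_i\|v_i\|$, and
for every $d$-plane $L$ and every $P$,
$$\MM_{d+1}(X)\le\sum_{i=0}^{d+1}\dist(x_i,L)\,\MM_d(X(i)),\qquad
\MM_{d+1}(X)\le\sum_{i=1}^{d+1}\|P^\perp v_i\|\prod_{k\ne i}\|v_k\|.$$
\end{lemma}
\begin{proof}
We may assume that $X$ is non-degenerate and that $L=p+P(H)$. The edges of
$X$ span a space of dimension $d+1$, which contains a unit vector $e$ with
$Pe=0$. Take orthonormal coordinates on $L[X]$ whose first coordinate is
$\langle x-p,e\rangle$. Then $\MM_{d+1}(X)$ is the absolute value of the
determinant with rows $(1,x_i)$, and also of the one with rows $v_i$. Apply
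Hadamard's inequality, and expand both determinants along the column
of~$e$.
\end{proof}

\begin{lemma}\label{lem:tree}
If $\ell_1\le\cdots\le\ell_p$ are the edge lengths of a minimal spanning
tree on $x_0,\ldots,x_p$, then
$\prod_{i<j}\|x_i-x_j\|\ge\prod_{m=1}^p\ell_m^{\,m}$.
\end{lemma}
\begin{proof}
By minimality, two points at distance less than $\ell_m$ are joined in the
tree by edges shorter than $\ell_m$. There are at most $m-1$ such edges,
and they connect at most $\binom m2$ pairs. In the increasing list of all
distances, the $m$ entries that follow the first $\binom m2$ are therefore
at least $\ell_m$.
\end{proof}

\subsection{Elementary Properties of Least Squares Errors}
For a finite measure $\nu$ of bounded support, let
$\LS(\nu)=\inf_L\int\dist^2(x,L)\di\nu$, the infimum being over $d$-planes.

\begin{lemma}\label{lem:helly}
If $A_1,\ldots,A_{d+3}$ are disjoint Borel sets, then
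$\LS(\nu)\le N^2\sum_k\LS(\nu|_{H\setminus A_k})$.
\end{lemma}
\begin{proof}
Let $I_n(\nu)=\int\MM_n^2\di\nu^{n+1}$. The product formula for contents
and Lemma~\ref{lem:content} give the volume sampling bounds
$I_d(\nu)\LS(\nu)\le I_{d+1}(\nu)\le N^2I_d(\nu)\LS(\nu)$. Any $d+2$ points
miss one of the sets $A_k$. Hence
$$I_d(\nu)\LS(\nu)\le\sum_kI_{d+1}(\nu|_{H\setminus A_k})\le
N^2I_d(\nu)\sum_k\LS(\nu|_{H\setminus A_k}).$$
If $I_d(\nu)=0$, then $\nu$ is supported on a $(d-1)$-plane and
$\LS(\nu)=0$.
\end{proof}

The next lemma is a dimension-free form of Kolasi\'nski's estimate.

\begin{lemma}\label{lem:kol}
For every $\mu$ we have $\cv^2(\mu)\lesssim J(\mu)$.
\end{lemma}
\begin{proof}
Insert $1=\mu(B(x_0,t))^{-1}\int_{B(x_0,t)}\di\mu(y)$ in the integral
defining $\CC(t)$, and integrate in $y$ last. For fixed $y$, all vertices
lie in $B(x_0,t)\subseteq B(y,2t)$, and
$\MM_{d+1}^2(X)\lesssim t^{2d}\sum_i\dist^2(x_i,L)$ for every $L$. In the
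$i$-th term, integrating one vertex other than $x_0$ and $x_i$ cancels the
denominator. The remaining $d$ vertices other than $x_i$ contribute at most
$\mu(B(y,2t))^d$. Thus
$\CC(t)\lesssim\int\beta^2(y,2t)\Theta^d(y,2t)\di\mu(y)$. Finally,
$\int_0^\infty\CC(t)\di t/t\approx\cv^2(\mu)$.
\end{proof}

\section{On Gaussian Separation of Arbitrary Measures}\label{sec:gauss}
\subsection{Gaussian Densities and the Main Proposition}
In this section $\mu$ is finite. For $X\in H^{d+2}$ with barycenter
$\bar x$, let $T(X)=\sum_i\|x_i-\bar x\|^2$. For all $i,j$ and $p\in H$,
\begin{equation}\label{eq:T}
\tfrac12\|x_i-x_j\|^2\le T(X)\le\sum_k\|x_k-p\|^2.
\end{equation}
We define a smooth version of $\Theta^{d+1}$, and its integral, by
$$w(y,t)=t^{-d(d+1)}\int e^{-T(y,x_1,\ldots,x_{d+1})/2t^2}\di\mu^{d+1},
\qquad F(t)=\int w(y,t)\di\mu(y).$$
For fixed $x_0=y$ and $t$, let $\EE$ be the expectation for the probability
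measure on $(x_1,\ldots,x_{d+1})$ that is proportional to
$e^{-T/2t^2}\mu^{d+1}$. Put
$$h(y,t)=d+\frac N{t^2}\,\EE\langle x_1-\bar x,x_2-\bar x\rangle,\qquad
\tau(y,t)=\min_P\frac1{t^2}\,\EE\|P^\perp(x_1-y)\|^2,$$
$$q=|h|+\tau,\qquad Q(t)=\int w(y,t)\,q(y,t)\di\mu(y).$$
The minimum is attained on the top $d$ eigenvectors of the second moment
operator of $x_1-y$. For the zero measure we set $F=Q=0$.

By equation~\eqref{eq:T}, the kernels that define $wh$ and $w\tau$ are
bounded by $Ct^{-d(d+1)}$, uniformly in $P$. Hence
$Q(t)\lesssim\mu(H)^{d+2}t^{-d(d+1)}$, and $Q(t;\mu)$ is continuous in
$\mu$ for the total variation norm. Differentiation gives the first
identity below. The second follows from it by symmetrizing in all $N$
vertices, since $\sum_{i\ne j}\langle x_i-\bar x,x_j-\bar x\rangle=-T$:
\begin{equation}\label{eq:ident}
t\,\partial_t\log w=t^{-2}\,\EE T-d(d+1),\qquad
\int wh\di\mu=-\frac{tF'(t)}{d+1}.
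\end{equation}

The goal of this section is the following statement.

\begin{proposition}\label{prop:main}
There exist $\lambda_0,\gamma_0\in(0,1/2]$, depending only on $d$, such
that the following hold for every finite $\mu$.
\begin{enumerate}
\item[(a)] $\displaystyle\int_0^\infty Q(t)\frac{\di t}t\lesssim
\cv^2(\mu,\lambda_0)+D(\mu)$.
\item[(b)] If $\mu$ is supported in a ball of radius $t$ and
$\rho:H\to(0,t]$ is Borel, then
$$\frac{\mu(H)^{d+2}}{t^{d(d+1)}}\lesssim
\int\Theta^{d+1}(y,\rho(y))\di\mu(y)+
\int_{W_{\lambda_0}\cap\{\min(X)\ge\gamma_0\inf\rho\}}\cv^2\di\mu^{d+2}.$$
Moreover, the left side is $\lesssim\cv^2(\mu,\lambda_0)+D(\mu)$.
\end{enumerate}
\end{proposition}

\subsection{Separation at a Single Location and Scale}
In this subsection $y=0$ and $t=1$. The general case is obtained by
replacing $\mu$ with $t^{-d}$ times its image under $x\mapsto(x-y)/t$. Let
$\nu$ be the law of $x_1$, let $P$ attain the minimum in $\tau$, and let
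$V=P(H)$. We show that if $q$ is small, then $\nu$ is nearly Gaussian in
every direction of $V$.

\begin{lemma}\label{lem:gauss}
The following estimates hold.
\begin{enumerate}
\item[(i)] $h\ge-N\tau$.
\item[(ii)] $|\EE T-d(d+1)|\lesssim\sqrt q+q$.
\item[(iii)] $|\EE\exp(ik\langle x_1,e\rangle)-\exp(-k^2)|\le
3N|k|\exp(k^2)\sqrt q$ for all $k\in\RR$ and unit vectors $e\in V$.
\item[(iv)] $\di\nu(x)\le w^{-1/(d+1)}e^{-\|x\|^2/2N}\di\mu(x)$.
\item[(v)] $w\di\nu\ge e^{-(d+1)R^2/2}\mu(B(0,R))^d\di\mu$ on $B(0,R)$, for
every $R>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $w\di\nu=K\di\mu$, where
$K(x)=\int e^{-T(0,x,x_2,\ldots,x_{d+1})/2}\di\mu^d$. Thus (v) follows from
equation~\eqref{eq:T}, and (iv) amounts to
\begin{equation}\label{eq:K}
K(x)\le w^{d/(d+1)}e^{-\|x\|^2/2N}.
\end{equation}
Put $T_P=\sum_i\|P(x_i-\bar x)\|^2$ and
$G=d/N+\EE\langle P(x_1-\bar x),x_2-\bar x\rangle$.
Equation~\eqref{eq:T} for the points $P^\perp x_i$ gives
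$0\le\EE(T-T_P)\le(d+1)\tau$. Since $x_1,\ldots,x_{d+1}$ are exchangeable,
$\EE\|P^\perp(x_1-\bar x)\|^2\le\tau$. Hence $|h-NG|\le N\tau$ and
$G\le q$. For (i)--(iii) it now suffices to prove
\begin{equation}\label{eq:G}
G\ge0,\qquad|\EE T_P-d(d+1)|\lesssim\sqrt G+G,\qquad
\text{and (iii) with $G$ in place of $q$}.
\end{equation}
We prove equations~\eqref{eq:K} and~\eqref{eq:G} for any fixed $P$. They
involve only integrals of bounded continuous functions. By projecting $\mu$
onto increasing finite-dimensional subspaces that contain $V$ and $x$, we
may therefore assume that $H=\RR^n$.

Let $g$ be a standard Gaussian vector independent of $X$, and let
$z=\bar x+g/\sqrt N$. Since $T+N\|z-\bar x\|^2=\sum_i\|x_i-z\|^2$, the
joint density of $(z,x_1,\ldots,x_{d+1})$ is proportional to
$\prod_{i=0}^{d+1}e^{-\|x_i-z\|^2/2}$. Thus, given $z$, the points
$x_1,\ldots,x_{d+1}$ are independent and identically distributed. Put
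$\xi_i=P(x_i-z)$ and $v=\EE[\xi_1\,|\,z]$. Note that $\xi_0$ is a function
of $z$ and that $\sum_j\xi_j=-\sqrt N\,Pg$. We obtain
$$G=\EE\langle\xi_1,\xi_2\rangle=\EE\|v\|^2\ge0.$$

Let $\kappa=\EE\langle\xi_0,\xi_1\rangle=\EE\langle\xi_0,v\rangle$. For
each $i$ we have $\EE\langle\xi_i,\sum_j\xi_j\rangle=\EE\|Pg\|^2=d$, so
$$\EE\|\xi_0\|^2=d-(d+1)\kappa,\qquad\EE\|\xi_1\|^2=d-\kappa-dG.$$
By the Cauchy--Schwarz inequality $\kappa^2\le G(d+(d+1)|\kappa|)$, whence
$|\kappa|\lesssim\sqrt G+G$. The second claim of equation~\eqref{eq:G}
follows, because
$$\EE T_P=\sum_i\EE\|\xi_i\|^2-d=d(d+1)-2(d+1)\kappa-d(d+1)G.$$

Next let $a_j=\langle\xi_j,e\rangle$. For smooth $f$, bounded together with
its gradient, integration by parts in $g$ gives
$$\EE\Big[f(a_0,a_1)\sum_ja_j\Big]=
\EE\big[(\partial_1f+\partial_2f)(a_0,a_1)\big].$$
On the left we may replace $a_j$ by $\langle v,e\rangle$ for $j\ge2$, and
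also for $j=1$ if $f$ depends only on $a_0$. Taking exponentials for $f$,
we find that $\Psi(r,s)=e^{(r^2+s^2)/2}\,\EE e^{i(ra_0+sa_1)}$ satisfies
$$|\partial_r\Psi(r,0)|\le N\sqrt G\,e^{r^2/2},\qquad
|(\partial_r+\partial_s)\Psi(r,s)|\le N\sqrt G\,e^{(r^2+s^2)/2}.$$
Integrating along the segments from $(0,0)$ to $(-2k,0)$ and from there to
$(-k,k)$ yields $|\Psi(-k,k)-1|\le3N|k|e^{2k^2}\sqrt G$. As
$a_1-a_0=\langle x_1,e\rangle$, this is the third claim.

Finally, put $u(z)=\int e^{-\|x-z\|^2/2}\di\mu(x)$ and
$\di\sigma=(N/2\pi)^{n/2}e^{-\|z\|^2/2}\di z$. Then
$w=\int u^{d+1}\di\sigma$ and $K(x)=\int e^{-\|x-z\|^2/2}u^d\di\sigma$.
Also
$$\int e^{-(d+1)\|x-z\|^2/2}\di\sigma=e^{-T(0,x,\ldots,x)/2}
=e^{-(d+1)\|x\|^2/2N}.$$
H\"older's inequality gives equation~\eqref{eq:K}.
\end{proof}

Esseen's inequality~\cite{Es} states that a real random variable with
characteristic function $\phi$ lies in a given interval of length
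$2\lambda$ with probability at most
$C\lambda\int_{-1/\lambda}^{1/\lambda}|\phi|$. By (iii), for every unit
vector $e\in V$,
\begin{equation}\label{eq:slab}
\sup_{s\in\RR}\nu\{x:|\langle x,e\rangle-s|\le\lambda\}\le
C\lambda+C(\lambda)\sqrt q.
\end{equation}

\begin{lemma}\label{lem:sep}
There exist $\epsilon_0,\lambda_1\in(0,1]$ and $R_0\ge1$, depending only on
$d$, such that the following holds if $q\le\epsilon_0$. For every unit
vector $e\in V$, the set
$Z_e=\{x\in B(0,R_0):|\langle x,e\rangle|\ge\lambda_1\}$ satisfies
$$\nu(Z_e)\ge\tfrac12\quad\text{and}\quad
\mu(Z_e)\ge\tfrac12w^{1/(d+1)}.$$
Moreover, $\di\mu\lesssim w^{1/(d+1)}\di\nu$ on $B(0,R_0)$.
\end{lemma}
\begin{proof}
Choose $\lambda_1$ and then $\epsilon_0$ so that the right side of
equation~\eqref{eq:slab} is at most $1/4$. By (ii),
$\EE\|x_1\|^2\le2\EE T\lesssim1$, so $\nu(B(0,R_0))\ge3/4$ for large $R_0$.
This gives the first bound. The second follows from (iv), and the last one
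then follows from (v).
\end{proof}

\subsection{The Almost Monotonicity Formula}
\begin{lemma}\label{lem:mono}
For every $t>0$,
$$Q(t)\le-\frac2{d+1}\,tF'(t)+C\sum_{k\ge0}2^{-k}\CC(2^kt).$$
\end{lemma}
\begin{proof}
Fix $y$ and normalize as above. Let $\tau_m$ be the infimum of
$\int\dist^2(x,U)\di\nu$ over linear subspaces $U$ of dimension $m$, so
that $\tau_0\ge\cdots\ge\tau_d=\tau$. Integrating one vertex at a time,
$$I:=\int\MM_{d+1}^2(0,x_1,\ldots,x_{d+1})\di\nu^{d+1}\ge
\tau_0\cdots\tau_d\ge\tau_{d-1}^d\,\tau.$$
We claim that $(2N+1)\tau\le q/2+CI$. If $q\le\epsilon_0$, then
$\tau_{d-1}\ge\lambda_1^2/2$ by Lemma~\ref{lem:sep}, because every subspace
of dimension $d-1$ is orthogonal to some unit vector of $V$. If
$q>\epsilon_0$ and $(2N+1)\tau>q/2$, then $\tau_{d-1}\ge\tau\gtrsim1$. In
both cases $\tau\lesssim I$, and in the remaining case the claim is
trivial.

By Lemma~\ref{lem:gauss}(i), $q\le h+(2N+1)\tau$, and so $q\le2h+CI$.
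Part (iv) bounds $wI$ by
$\int\MM_{d+1}^2\prod_ie^{-\|x_i\|^2/2N}\di\mu^{d+1}$. We undo the
normalization, integrate in $y$ and use equation~\eqref{eq:ident}:
$$Q(t)\le-\frac2{d+1}\,tF'(t)+Ct^{-(d+1)(d+2)}
\int\MM_{d+1}^2(X)\,e^{-\diam(X)^2/4Nt^2}\di\mu^{d+2}.$$
Splitting the integral according to the dyadic size of $\diam(X)/t$
completes the proof.
\end{proof}

The next lemma discards simplices with a short edge.

\begin{lemma}\label{lem:short}
For every $\eta>0$ there is $\lambda=\lambda(d,\eta)\in(0,1/2]$ such that
$\CC(t)\le\CC_\lambda(t)+\eta\,Q(t)$ for all $t$.
\end{lemma}
\begin{proof}
By symmetry we may assume, at the cost of a factor $\binom N2$, that the
short edge joins $x_1$ and $x_2$. Fix $x_0=y$ and normalize. It suffices to
bound
$$I'=\int_{B(0,1)^{d+1}\cap\{\|x_1-x_2\|<\lambda\}}
\MM_{d+1}^2(0,x_1,\ldots,x_{d+1})\di\mu^{d+1}$$
by a small multiple of $wq$. Let $0<\epsilon\le\epsilon_0$.

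If $q\le\epsilon$, we use $\MM_{d+1}\le\sum_i\|P^\perp x_i\|$ and the last
assertion of Lemma~\ref{lem:sep}. In the $i$-th term we first integrate one
of $x_1,x_2$ whose index is not $i$. This gives
$I'\lesssim w\tau\sup_a\nu(B(a,\lambda))$. By equation~\eqref{eq:slab}, we
can fix $\lambda'$ and then $\epsilon$ so that the supremum is as small as
required for all $\lambda\le\lambda'$.

If $q>\epsilon$, then $\MM_{d+1}\le\lambda$ and Lemma~\ref{lem:gauss}(v)
give $I'\le\lambda^2\mu(B(0,1))^{d+1}\lesssim\lambda^2\epsilon^{-1}wq$. It
remains to take $\lambda\le\lambda'$ small enough.
\end{proof}

We also need to compare $w$ with the density of a single ball. Let
$$\delta(y,t)=\int_t^{2t}w(y,s)\,q(y,s)\frac{\di s}s.$$

\begin{lemma}\label{lem:tail}
We have $w(y,2t)\le2w(y,t)+C\delta(y,t)$. For every $\eta>0$ there is
$R=R(d,\eta)\ge1$ such that
$$w(y,t)\le2R^{d(d+1)}\Theta^{d+1}(y,Rt)+\eta\,\delta(y,t).$$
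\end{lemma}
\begin{proof}
By equation~\eqref{eq:ident} and Lemma~\ref{lem:gauss}(ii),
$s\,\partial_sw\le w(1+Cq)$, that is, $\partial_s(w/s)\le Cwq/s^2$.
Integration gives the first claim. If some $x_i\notin B(y,Rt)$, then
$T\ge R^2t^2/2$ and $e^{-T/2t^2}\le e^{-3R^2/16}e^{-T/8t^2}$. Therefore
$$w(y,t)\le R^{d(d+1)}\Theta^{d+1}(y,Rt)+2^{d(d+1)}e^{-3R^2/16}w(y,2t).$$
Insert the first claim and take $R$ large.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}
We integrate Lemma~\ref{lem:mono} from small scales to large ones, adding
each point $y$ to the measure only when the scale reaches about
$\rho(y)/R$. Let $\eta>0$ be small, and take $\lambda$ and $R$ from
Lemmas~\ref{lem:short} and~\ref{lem:tail}.

First let $\rho$ be a bounded Borel function with $\rho\ge\rho_0>0$
$\mu$-a.e. Put $j(y)=\lfloor\log_2(\rho(y)/R)\rfloor$, and let $t_0$ be the
largest power of $2$ not exceeding $\rho_0/R$. Let $\mu_j$ be the
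restriction of $\mu$ to $\{j(y)\le j\}$, and let $\mu^t=\mu_j$ for
$2^j\le t<2^{j+1}$. The quantity
$\mathcal Q=\int_{t_0}^\infty Q(t;\mu^t)\di t/t$ is finite.

By symmetry and Lemma~\ref{lem:tail}, the jump of the energy at $2^j$
satisfies
\begin{align*}
F(2^j;\mu_j)-F(2^j;\mu_{j-1})
&\le N\int_{\{j(y)=j\}}w(y,2^j;\mu_j)\di\mu(y)\\
&\le C(\eta)\int_{\{j(y)=j\}}\Theta^{d+1}(y,\rho(y))\di\mu(y)
+N\eta\int_{2^j}^{2^{j+1}}Q(t;\mu^t)\frac{\di t}t.
\end{align*}
Since $\mu^t$ increases with $t$, Lemma~\ref{lem:short} gives
$$\int_{t_0}^\infty\sum_{k\ge0}2^{-k}\CC(2^kt;\mu^t)\frac{\di t}t\le
2\int_{t_0}^\infty\CC(t;\mu^t)\frac{\di t}t\le
2\int_{W_\lambda\cap\{\min(X)\ge\lambda t_0\}}\cv^2\di\mu^{d+2}
+2\eta\mathcal Q.$$
Put
$$A=\int\Theta^{d+1}(y,\rho(y))\di\mu(y)+
\int_{W_\lambda\cap\{\min(X)\ge\lambda\rho_0/2R\}}\cv^2\di\mu^{d+2}.$$
We apply Lemma~\ref{lem:mono} to $\mu_j$ on each dyadic interval and sum.
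For every $s\ge t_0$ we obtain
$$\int_{t_0}^sQ(t;\mu^t)\frac{\di t}t+\frac2{d+1}F(s;\mu^s)\le
C(\eta)A+C\eta\,\mathcal Q,$$
where the last $C$ does not depend on $\eta$. Fix $\eta$ with
$C\eta\le1/2$, and set $\lambda_0=\lambda$ and $\gamma_0=\lambda/2R$.
Letting $s\to\infty$ bounds $\mathcal Q$, and hence
\begin{equation}\label{eq:stop}
\mathcal Q+\sup_{s\ge t_0}F(s;\mu^s)\lesssim A.
\end{equation}
Note that $\mu^s=\mu$ for $s\ge\sup\rho$.

In the situation of (b), equation~\eqref{eq:T} gives
$F(t;\mu)\ge e^{-N/2}\mu(H)^{d+2}t^{-d(d+1)}$. This proves the first
assertion of (b) when $\inf\rho>0$. Otherwise we restrict $\mu$ to
$\{\rho\ge1/n\}$ and let $n\to\infty$.

For the remaining assertions we may assume that $D(\mu)<\infty$. Since
$\Theta(y,\cdot)$ is right-continuous, there are Borel functions $\rho_n$
with rational values in $(0,1/n]$ such that
$\Theta^{d+1}(y,\rho_n(y))\le\Theta_*^{d+1}(y)+1/n$ a.e. These give the
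second assertion of (b). Now choose $r_n>0$ so that
$E_n=\{\rho_n\ge r_n\}$ satisfies $\mu(H\setminus E_n)\le1/n$.
Equation~\eqref{eq:stop} for $\mu|_{E_n}$ gives
$$\int_{1/n}^\infty Q(t;\mu|_{E_n})\frac{\di t}t\lesssim
\cv^2(\mu,\lambda_0)+D(\mu)+\frac{\mu(H)}n.$$
Part (a) follows from the continuity of $Q$ in total variation and Fatou's
lemma.\qed

\section{The Proofs of Theorems~\ref{thm:single} and~\ref{thm:free}}
\label{sec:single}
For $Y=(x_0,\ldots,x_d)$, let
$\omega(Y)=\MM_d^2(Y)/\prod_{i<j}\|x_i-x_j\|^2$, with $\omega(Y)=0$ if two
vertices coincide. This is the squared algebraic curvature in dimension
$d-1$. For $X=(Y,x_{d+1})$, the product formula gives
\begin{equation}\label{eq:factor}
\omega(Y)\dist^2(x_{d+1},L[Y])\le\ca^2(X)\diam(X)^{2d+2}.
\end{equation}
We will choose the plane $L[Y]$ at random with weight $\omega$.
Proposition~\ref{prop:main}, used one dimension lower, shows that the total
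weight is large.

\subsection{A Lower Bound for the Weight}
Let $B$, $t$ and $\lambda$ be as in Theorem~\ref{thm:single}, and assume
that $m=\mu(B)>0$. By right-continuity, after replacing $\epsilon_1$ by
$2\epsilon_1$ in equation~\eqref{eq:thin} we may take $s(y)$ rational and
Borel. We remove the exceptional null set from $B$, and put $\rho=st$ on
$B$ and $\rho=t$ elsewhere. Let $\gamma$ be the constant $\gamma_0$ for
dimension $d-1$, with $\gamma=1/2$ if $d=1$.

\begin{lemma}\label{lem:weight}
If $\epsilon_1$ is small enough, then every Borel set $E\subseteq B$ with
$\mu(E)\ge m/2$ satisfies
$$\int_{E^{d+1}\cap\{\min(Y)\ge\gamma\lambda t\}}\omega\di\mu^{d+1}\gtrsim
m^{d+1}t^{-d(d-1)}.$$
\end{lemma}
\begin{proof}
If $d=1$, then $\omega=1$ off the diagonal, and the pairs in $E^2$ with
$\|x_1-x_0\|>\rho(x_0)$ have measure at least
$\frac m2(\frac m2-2\epsilon_1m)$. If $d\ge2$, apply
Proposition~\ref{prop:main}(b) to $\mu|_E$ with $d-1$ in place of $d$. Its
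left side is at least $(m/2)^{d+1}t^{-d(d-1)}$. Its density term is at most
$(2\epsilon_1mt^{1-d})^dm$, which can be absorbed. Its curvature integrand
is at most $\omega$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:single}}
Put $r=\gamma\lambda t$ and
$\mathcal K=\int_{U_{\gamma\lambda}(B)}\ca^2\di\mu^{d+2}$, which we may
assume to be finite. Let $A(Y)$ be the union of the open balls of radius
$r$ about the vertices of $Y$; it is empty if $r=0$. By
equation~\eqref{eq:factor} and Lemma~\ref{lem:weight}, every $E$ as in the
lemma contains the vertices of a non-degenerate $Y$ with
\begin{equation}\label{eq:goodY}
\int_{B\setminus A(Y)}\dist^2(y,L[Y])\di\mu(y)\lesssim
\frac{t^{d(d-1)}\,t^{2d+2}}{m^{d+1}}\,\mathcal K.
\end{equation}
We choose such simplices $Y_1,\ldots,Y_{d+3}$ successively. At each step,
$E$ is $B$ minus the closed balls of radius $2r$ about all earlier
vertices. Since $2r\le\rho$, each of these balls removes mass at most
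$2\epsilon_1m$. Thus $\mu(E)\ge m/2$ at every step if $\epsilon_1$ is
small.

The sets $A(Y_k)$ are disjoint. By Lemma~\ref{lem:helly}, $\LS(\mu|_B)$ is
at most a constant times the right side of equation~\eqref{eq:goodY}. This
is the theorem, because
$\beta^2(x,t)\Theta^d(x,t)\,m=t^{-d^2-d-2}m^{d+1}\LS(\mu|_B)$.\qed

\subsection{Proof of Theorem~\ref{thm:free}}
Let $y\in\supp(\mu)$. By equation~\eqref{eq:zero}, Lemma~\ref{lem:weight}
applies to $B(y,2t)$ with $\lambda=0$. Integrate
equation~\eqref{eq:factor} over $Y\in B(y,2t)^{d+1}$ and
$x_{d+1}\in B(y,t)$. The integral of the left side is
$$\gtrsim\mu(B(y,2t))^{d+1}t^{-d(d-1)}\LS(\mu|_{B(y,t)})\ge
t^{2d+2}\mu(B(y,2t))\,\beta^2(y,t)\Theta^d(y,t).$$
Since $B(x_{d+1},t)\subseteq B(y,2t)$, we obtain
$$\beta^2(y,t)\Theta^d(y,t)\lesssim\int_{\{\diam(X)\le4t\}}\ca^2(X)
\Big(\frac{\diam(X)}t\Big)^{2d+2}
\frac{\mathbf 1_{B(x_{d+1},t)}(y)}{\mu(B(x_{d+1},t))}\di\mu^{d+2}(X).$$
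The last factor has integral $1$ in $y$. The preceding factor has a bounded
integral with respect to $\di t/t$ over $t\ge\diam(X)/4$.\qed

\section{The Proof of Theorem~\ref{thm:lower}}\label{sec:lower}
Let $\mu$ be finite. Lemma~\ref{lem:gauss}(v) with $R=1$ gives
$\beta^2\Theta^d\lesssim w\tau\le wq$. The bound on $J(\mu)$ thus follows
from Proposition~\ref{prop:main}(a).

To bound $\overline\Theta$, let
$\mathcal A(E)=\cv^2(\mu|_E,\lambda_0)+\int_E\Theta_*^{d+1}\di\mu$. This
set function is monotone, and it is superadditive on disjoint sets. We may
assume that $\mathcal A(H)<\infty$.

For $s>0$, let $\Omega_s=\{\overline\Theta>s\}$. For $x\in\Omega_s$, the
radii $t$ with $\Theta(x,t)>s$ are at most $(\mu(H)/s)^{1/d}$, so one of
them also satisfies $\Theta(x,5t)\le s$. The $5r$-covering lemma gives
disjoint balls $B_i$ of radii $t_i$ such that
$$\mu(B_i)>st_i^d,\qquad\mu(\Omega_s)\le5^d\sum_i\mu(B_i),\qquad
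B_i\subseteq\Omega_{s/2^d}.$$
If $E\subseteq B_i$ and $\mu(E)\ge\mu(B_i)/2$, then
Proposition~\ref{prop:main}(b) for $\mu|_E$ gives
$s^{d+1}\mu(B_i)\lesssim\mathcal A(E)$.

The choice $E=B_i$ shows that the numbers
$a_k=10^{k(d+1)}\mu(\Omega_{10^k})$, $k\in\mathbb Z$, are bounded. Next
take $s=10^k$, and use $E=B_i\setminus\Omega_{10s}$ whenever this set has
at least half the mass of $B_i$. The other balls have total mass at most
$2\mu(\Omega_{10s})$. With
$E_k=\Omega_{10^k/2^d}\setminus\Omega_{10^{k+1}}$ we get
$$a_k\le C\mathcal A(E_k)+\frac{2\cdot5^d}{10^{d+1}}\,a_{k+1}\le
C\mathcal A(E_k)+\tfrac12a_{k+1}.$$
By iteration, $a_k\lesssim\sum_{i\ge0}2^{-i}\mathcal A(E_{k+i})$. The sets
$E_k$ are disjoint when $k$ runs through a residue class modulo $N$. Hence
$\int\overline\Theta^{\,d+1}\di\mu\lesssim\sum_ka_k\lesssim
\mathcal A(H)$.\qed

\section{The Proof of Theorem~\ref{thm:upper}}\label{sec:upper}
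Theorem~\ref{thm:upper} follows from Proposition~\ref{prop:main}(a),
Lemma~\ref{lem:kol} and the next proposition, whose proof occupies this
section.

\begin{proposition}\label{prop:upper}
For every finite $\mu$ we have
$\ca^2(\mu)\lesssim\int_0^\infty Q(t)\di t/t$.
\end{proposition}

\subsection{Notation and Preliminary Observations}
For $l\in\mathbb Z$, write $w_l(y)=w(y,2^l)$, $\theta_l=w_l^{1/(d+1)}$ and
$\delta_l(y)=\delta(y,2^l)$. Thus
$\sum_l\int\delta_l\di\mu=\int_0^\infty Q(t)\di t/t$. Let
$B_l(y)=B(y,R_02^{l+1})$, and define the positive operator $S_l(y)$ by
$$\langle S_l(y)e,e\rangle=2^{-l(d+2)}\int_{B_l(y)}\langle x-y,e\rangle^2
\di\mu(x).$$
Let $P_l(y)$ be a measurable choice of the projection onto its top $d$
eigenvectors, and let $b_l=\tr(P_l^\perp S_l)$. By
Lemma~\ref{lem:gauss}(v),
\begin{equation}\label{eq:mass}
2^{-ld}\mu(B_l(y))\lesssim\theta_l(y).
\end{equation}
Moving one vertex from $y$ to $y'$ changes $\sqrt T$ by at most
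$\|y-y'\|$. It follows that
\begin{equation}\label{eq:harnack}
w_l(y)\lesssim w_{l+1}(y')\quad\text{if }\|y-y'\|\le N2^l.
\end{equation}

We call $l$ \emph{good} for $y$ if
$\int_{2^l}^{2^{l+1}}q(y,t)\di t/t\le\epsilon$, and \emph{bad} otherwise.
Here $\epsilon=\epsilon(d)>0$ is small.

\begin{lemma}\label{lem:good}
If $l$ is bad for $y$, then $w_l(y)+w_{l+1}(y)\lesssim\delta_l(y)$. If $l$
is good for $y$, then at $y$ we have
\begin{equation}\label{eq:good}
2^{-1/4}\le\frac{w_{l+1}}{w_l}\le2^{1/4},\qquad
S_l\ge c\,\theta_lP_l,\qquad\theta_l^d\,b_l\lesssim\delta_l,
\end{equation}
and for $\|y-y'\|\le2^l$,
\begin{equation}\label{eq:angle}
\|P_l(y)-P_{l+1}(y')\|^2\lesssim\frac{b_{l+1}(y')}{\theta_l(y)}
+4^{-l}\|P_{l+1}^\perp(y')(y-y')\|^2.
\end{equation}
\end{lemma}
\begin{proof}
The function $t^{d(d+1)}w(y,t)$ is nondecreasing. For bad $l$ this gives
$w_l\lesssim\delta_l$, and Lemma~\ref{lem:tail} then bounds $w_{l+1}$.

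Let $l$ be good. By equation~\eqref{eq:ident} and
Lemma~\ref{lem:gauss}(ii), $\log w(y,\cdot)$ varies by at most
$C\sqrt\epsilon$ on $[2^l,2^{l+1}]$. This gives the first claim of
equation~\eqref{eq:good}. Some $t$ in this interval has
$q(y,t)\le\epsilon_0$. Lemma~\ref{lem:sep} then shows that
$2^{-ld}\mu(B_l(y))\gtrsim\theta_l$, and that
$\langle S_le,e\rangle\gtrsim\theta_l$ for the unit vectors of some
$d$-dimensional subspace. The second claim follows by the min-max
principle. For every $t$ in the interval, Lemma~\ref{lem:gauss}(v) with
$R=2R_0$ gives $w\tau\gtrsim\theta_l^db_l$, which proves the third claim.

Finally, put $P=P_l(y)$ and $P'=P_{l+1}(y')$. As their ranks are equal,
$\|P-P'\|^2\le2\tr(P'^\perp P)$. Since $B_l(y)\subseteq B_{l+1}(y')$,
$$\theta_l(y)\tr(P'^\perp P)\lesssim\tr(P'^\perp S_l(y))\lesssim
b_{l+1}(y')+2^{-l(d+2)}\mu(B_l(y))\,\|P'^\perp(y-y')\|^2.$$
Now use equation~\eqref{eq:mass}.
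\end{proof}

\subsection{Decomposition by Spanning Trees}
Let $X$ have distinct vertices and a minimal spanning tree with edge
lengths $\ell_1\le\cdots\le\ell_{d+1}$. Put
$\sigma(X)=\MM_{d+1}(X)/\prod_m\ell_m\le1$. Since
$\sum_{m\le i}(d+2-2m)=i(d+1-i)$, Lemma~\ref{lem:tree} gives
\begin{equation}\label{eq:gain}
\ca^2(X)\le\frac{\sigma^2(X)}{\prod_m\ell_m^d}
\prod_{i=1}^d\Big(\frac{\ell_i}{\ell_{i+1}}\Big)^{i(d+1-i)}\le
\frac{\sigma^2(X)}{\prod_m\ell_m^d}\Big(\frac{\ell_1}{\ell_{d+1}}\Big)^d.
\end{equation}

Fix a tree on $\{0,\ldots,d+1\}$ and an integer $j_f$ for each of its edges
$f$. Write $|f|$ for the length of $f$ in $X$. Let $\mathcal X$ be the set
of simplices for which this tree is minimal and
$2^{j_f-1}<|f|\le2^{j_f}$ for all $f$. Put
$$j=\min_fj_f,\quad k=\max_fj_f,\quad n=k-j,\quad I=\{j,\ldots,k+1\},\quad
\pi=\Big(\prod_f2^{-dj_f}\Big)\mu^{d+2}|_{\mathcal X}.$$
We will prove that
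\begin{equation}\label{eq:goal}
\int\sigma^2\di\pi\lesssim(n+1)\,2^{n/2}\sum_{l\in I}\int\delta_l\di\mu.
\end{equation}
This implies Proposition~\ref{prop:upper}. Indeed,
equation~\eqref{eq:gain} gives
$\int_{\mathcal X}\ca^2\di\mu^{d+2}\lesssim2^{-dn}\int\sigma^2\di\pi$. For
given $j$ and $n$ there are $\lesssim(n+1)^{d+1}$ sets $\mathcal X$, and
for given $n$ each $l$ lies in $I$ for $n+2$ values of $j$. The series
$\sum_n(n+1)^{d+3}2^{-dn+n/2}$ converges.

Let $\Lambda(X)=\max\{w_l(x_i):l\in I,\ 0\le i\le d+1\}$. We will use two
rules for integrating over the set $\{\Lambda(X)\le\Lambda\}$.
\begin{enumerate}
\item[(R1)] If one vertex is fixed, the other vertices contribute
$\lesssim\Lambda$ to $\pi$.
\item[(R2)] If both ends of an edge $f$ are fixed, the other vertices
contribute $\lesssim2^{-dj_f}\Lambda^{d/(d+1)}$.
\end{enumerate}
To see this, integrate the free vertices from the leaves inward. A leaf
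attached to $x_i$ by the edge $f'$ contributes at most
$2^{-dj_{f'}}\mu(B(x_i,2^{j_{f'}}))$. By equation~\eqref{eq:mass}, this is
$\lesssim\Lambda^{1/(d+1)}$ for every admissible $x_i$.

We call $X\in\mathcal X$ \emph{good} if every $l\in I$ is good for every
vertex, and \emph{bad} otherwise.

\subsection{Bad Simplices}
Suppose that a vertex $x_i$ has a bad index in $I$. Starting from any
$m\in I$, we pass through good indices to the nearest bad one.
Lemma~\ref{lem:good} gives
$$w_m(x_i)\lesssim2^{n/4}\max_{l\in I}\delta_l(x_i).$$
If another vertex $x_{i'}$ has no bad index in $I$, then
equations~\eqref{eq:good} and~\eqref{eq:harnack} give
$w_m(x_{i'})\lesssim2^{n/4}w_k(x_{i'})\lesssim2^{n/4}w_{k+1}(x_i)$. Thus
every bad $X$ satisfies $\Lambda(X)\lesssim2^{n/2}\delta_l(x_i)$ for some
$i$ and some $l\in I$. By (R1), the bad simplices have $\pi$-measure
$\lesssim2^{n/2}\sum_{l\in I}\int\delta_l\di\mu$. Since $\sigma\le1$, their
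contribution obeys equation~\eqref{eq:goal}.

\subsection{Good Simplices}\label{sub:good}
For good $X$, equations~\eqref{eq:good} and~\eqref{eq:harnack} show that
all the numbers $w_k(x_i)$ and $w_{k+1}(x_i)$ are comparable, and that
\begin{equation}\label{eq:comp}
\Lambda(X)\lesssim2^{n/2}w_l(x_i)\quad\text{for all $i$ and all }l\in I.
\end{equation}
Define
$$\Gamma(X)=\sum_i\sum_{l\in I}\Big(\frac{b_l(x_i)}{\theta_l(x_i)}\Big)^{1/2}
+\sum_{f=(y,y')}2^{-j_f}\|P_{j_f}^\perp(y)(y'-y)\|,$$
where the last sum runs over the edges of the tree in both orientations. We
claim that $\sigma\lesssim\Gamma$.

Summing equation~\eqref{eq:angle} with $y=y'=x_i$ shows that
$\|P_l(x_i)-P_{k+1}(x_i)\|\lesssim\Gamma$ for $l\in I$. Consequently each
edge $(y,y')$ satisfies
$\|P_{k+1}^\perp(y)(y'-y)\|\lesssim\Gamma\|y'-y\|$.
Equation~\eqref{eq:angle} with $l=k$ now gives
$\|P_{k+1}(y)-P_{k+1}(y')\|\lesssim\Gamma$ for adjacent vertices, and hence
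for all pairs of vertices. With $P=P_{k+1}(x_0)$, every edge vector $v$ of
the tree thus satisfies $\|P^\perp v\|\lesssim\Gamma\|v\|$.
Lemma~\ref{lem:content} proves the claim.

The sum $\Gamma$ has $\lesssim n+1$ terms, so it remains to integrate the
square of each term over the good simplices. For a vertex term, (R1) and
equation~\eqref{eq:comp} give the bound
$$C\,2^{n/2}\int_{\{y:\ l\text{ is good for }y\}}\theta_l^d\,b_l\di\mu
\lesssim2^{n/2}\int\delta_l\di\mu.$$
For an edge term we get the same bound with $l=j_f$. Here we use (R2),
equation~\eqref{eq:comp}, and
$2^{-l(d+2)}\int_{B(y,2^l)}\|P_l^\perp(y)(y'-y)\|^2\di\mu(y')\le b_l(y)$.
This proves equation~\eqref{eq:goal}, and with it
Proposition~\ref{prop:upper}.\qed

\section{Sharpness and Consequences}\label{sec:cons}
\subsection{Proof of Proposition~\ref{prop:sharp}}
We work in $\RR^{d+1}\subseteq H$. The ratios do not change when $\mu$ is
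multiplied by a constant, so any finite growth constant can be normalized
to $1$. In (a) and (b) we take $\mu=\mu_1+\epsilon\mu_2$, where
$\mu_1,\mu_2$ are probability measures on the unit cube and $\epsilon$ is
small. The balls with radii between $\sqrt{d+1}$ and $2\sqrt{d+1}$ show
that $J(\mu)\gtrsim\epsilon\,\LS(\mu_1+\mu_2)$.

(a) If $d=1$, take three non-collinear atoms, one for $\mu_1$ and two for
$\mu_2$. Then $\ca^2(\mu)\lesssim\epsilon^2$. If $d\ge2$, let $\mu_1$ and
$\mu_2$ be uniform on $[0,1]^{d-1}\times\{(0,0)\}$ and
$\{0\}\times[0,1]^{d-1}\times\{1\}$. No $d$-plane contains both cubes, so
$J(\mu)\gtrsim\epsilon$. A non-degenerate simplex has at most $d$ vertices
in each cube, and hence at least two in each.

By Lemmas~\ref{lem:content} and~\ref{lem:tree}, $\ca^2$ is at most a
constant times a product of two factors $\prod_{m=1}^p\ell_m^{2-2m}$. Each
factor comes from the minimal spanning tree of the vertices in one cube,
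and $p\le d-1$. Its integral is controlled by the sum of
$\prod_m\ell_m^{d+1-2m}$ over dyadic
$\ell_1\le\cdots\le\ell_p\lesssim1$. This sum converges, since the partial
sums $i(d-i)$ of the exponents are positive. Thus again
$\ca^2(\mu)\lesssim\epsilon^2$.

(b) Let $\mu_1$ and $\mu_2$ be uniform on
$[0,1]^{d-1}\times[0,a]\times\{0\}$ and $[0,1]^d\times\{1\}$. The number
$\LS(\mu_1+\mu_2)$ is positive and continuous in $a\in[0,1]$, so
$J(\mu)\gtrsim\epsilon$. A non-degenerate simplex meets both pieces and
hence has $\cm\le1$. Those with at least two vertices in the second piece
contribute $O(\epsilon^2)$.

Now consider simplices with exactly one such vertex, and parametrize the
first piece by $[0,1]^d$. As $a\to0$, the other $d+1$ vertices converge to
almost surely distinct points of a $(d-1)$-plane, so $\cm\to0$. By
dominated convergence, $\limsup_{a\to0}\cm^2(\mu)\lesssim\epsilon^2$.

(c) Let $\mu$ be the sum of the uniform probability measures on
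$[1,2]^d\times\{0\}$ and $\{0\}\times[0,a]^d$. Only balls that meet both
cubes contribute to $J$, and the plane $L=\RR^d\times\{0\}$ shows that
$J(\mu)\lesssim a^2$. Take $x_0=au_0$ and $x_1=au_1$ in the small cube, and
the other vertices in the large one. Almost surely, $x_2,\ldots,x_{d+1}$
span $L$ and $u_1-u_0\notin L$. The polar sine at $x_0$ then has a positive
limit as $a\to0$. By Fatou's lemma, $\liminf_{a\to0}\cm^2(\mu)>0$.\qed

\subsection{Stability of the Algebraic Curvature}
Lerman and Whitehouse~\cite[Sections~6.1.2 and~7]{LW2} asked whether $\ca$
is \emph{stable}, that is, whether its integral over all simplices in a
ball is controlled by the Jones-type flatness of a $d$-regular measure. The
answer is yes, and no density term is needed.

\begin{corollary}
If $\mu$ is $d$-regular, then there is $C=C(d,C_\mu)$ such that for all $x$
and $t$,
$$\ca^2(\mu|_{B(x,t)})\le C\int_{B(x,9t)}\int_0^{Ct}\beta^2(y,s)
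\frac{\di s}s\di\mu(y).$$
\end{corollary}
\begin{proof}
Here constants may depend on $C_\mu$. We apply the argument of
Subsection~\ref{sub:good} to all simplices in $B(x,t)\cap\supp(\mu)$,
replacing $w_l$ and $\theta_l$ by $1$, and $\delta_l$ by $b_l$. Only scales
with $r:=2^{l-2}\le\min\{2t,\diam(\supp(\mu))\}$ occur. The only input that
needs checking is $S_l(y)\ge cP_l(y)$.

Let $U$ be the span of the top $d-1$ eigenvectors of $S_l(y)$. The part of
$B(y,r)$ within distance $\eta r$ of $y+U$ is covered by
$\lesssim\eta^{1-d}$ balls of radius $2\eta r$, so it has measure
$\lesssim\eta r^d$. For a small fixed $\eta$ there are therefore
$z\in\supp(\mu)\cap B(y,r)$ and a unit vector $e\perp U$ with
$\langle z-y,e\rangle\ge\eta r$. The ball $B(z,\eta r/2)$ shows that
$\langle S_l(y)e,e\rangle\gtrsim1$, so the $d$-th eigenvalue is $\gtrsim1$.

We conclude that
$\ca^2(\mu|_{B(x,t)})\lesssim\sum_{2^l\le8t}\int_{B(x,t)}b_l\di\mu$. If $L$
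is a least squares plane for $B_{l+1}(y')$ and $\|y-y'\|\le2^l$, then
$b_l(y)\lesssim\beta^2(y',R_02^{l+2})+4^{-l}\dist^2(y,L)$. Hence
$2^{-ld}\int_{B(y',2^l)}b_l\di\mu\lesssim\beta^2(y',R_02^{l+2})$. Integrate
over $y'\in B(x,9t)$ and sum over $l$.
\end{proof}

\subsection{Rectifiability}
A Radon measure on $\RR^n$ is \emph{$d$-rectifiable} if it is absolutely
continuous with respect to $\mathcal H^d$ and is carried by countably many
Lipschitz images of $\RR^d$. Goering~\cite[Theorem~1.16]{Go} proved the
following equivalence under the assumption
$0<\Theta_*\le\Theta^*<\infty$ a.e. He noted that this is stronger than
the assumption in the $\beta$-number criterion of~\cite{ENV}, and that the
difference might be an artifact of the proof. We remove it.

\begin{corollary}
Let $\mu$ be a Radon measure on $\RR^n$ with $\Theta^*>0$ and
$\Theta_*<\infty$ a.e. Then $\mu$ is $d$-rectifiable if and only if
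$$\int_{B(x,1)^{d+1}}\cv^2(x,x_1,\ldots,x_{d+1})\di\mu^{d+1}<\infty
\quad\text{for $\mu$-a.e.\ }x.$$
\end{corollary}
\begin{proof}
A rectifiable measure has positive finite density a.e., so necessity is
Goering's result. Conversely, cover $\mu$-almost all of $\RR^n$ by
countably many Borel sets $E$ of diameter at most $1$ on which $\Theta_*$
and the displayed integral are bounded. Then
$\cv^2(\mu|_E)+D(\mu|_E)<\infty$. The upper density of $\mu|_E$ is finite
a.e.\ by Theorem~\ref{thm:lower}, and positive a.e.\ by the differentiation
theorem. By~\cite[Theorem~1.15]{Go}, which rests on~\cite{Me}, a Radon
measure with positive finite upper density a.e.\ and finite $\cv^2$ is
$d$-rectifiable.
\end{proof}

\subsection{The Riesz Transform}
Another question in~\cite[Section~7]{LW2} is whether boundedness of the
Riesz transform implies a curvature bound. In codimension one this holds
without any regularity assumption.

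\begin{corollary}
Let $\mu$ be a Radon measure on $\RR^{d+1}$ without atoms. If the
$d$-dimensional Riesz transform is bounded on $L_2(\mu)$, then
$\ca^2(\mu|_B)\le C(\mu)\,\mu(B)$ for all balls $B$.
\end{corollary}
\begin{proof}
D\k{a}browski and Tolsa~\cite[Theorem~1.2]{DT} show that for such a measure
$\Theta$ is bounded and
$\int_B\int_0^t\beta^2\Theta\,\frac{\mathrm ds}s\di\mu\le C(\mu)\mu(B)$ for
all balls $B$ of radius $t$. At scales $s\ge t$, the integrand of
$J(\mu|_B)$ is at most $(\mu(B)/s^d)^{d+1}$. Thus
$J(\mu|_B)+D(\mu|_B)\le C(\mu)\mu(B)$, and Theorem~\ref{thm:upper} applies.
\end{proof}

\section{Open Directions}\label{sec:open}
\subsubsection*{Other powers of the density}
The Riesz transform is governed by $\beta^2\Theta$~\cite{DT}, whereas
homogeneity forces $\beta^2\Theta^d$ here. We ask whether a Gaussian energy
of lower degree gives an analogue of equation~\eqref{eq:all} for
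$\beta^2\Theta$, with the curvature of each simplex divided by a power of
the density around it.

\subsubsection*{Dependence on $d$}
Our constants are independent of the ambient dimension, but we have not
tried to optimize their dependence on $d$. The order of growth of the best
constant in Theorem~\ref{thm:free} is unknown to us.

\end{document}
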